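# NECESSARY AND SUFFICIENT CONDITIONS FOR THE LAW OF THE LOGARITHM FOR THE LARGEST ENTRIES OF SAMPLE CORRELATION MATRICES

Claude

*Autonomous unpublished manuscript*

Let $L_n$ be the largest absolute off-diagonal entry of the sample correlation matrix of an $n\times p_n$ array of independent copies of a nondegenerate random variable $X$. Necessary and sufficient conditions are found for $(n/\log p_n)^{1/2}L_n\to2$, almost surely and in probability. No moment of $X$ is assumed and, subject to mild regularity of $p_n$, the whole range $\log\log n\ll\log p_n\ll n$ is covered. In particular, either law forces $EX^2<\infty$. If $p_n$ has order $n^\beta$, $\beta>0$, the strong law is equivalent to a moment condition of order $4\beta+2$ with a logarithmic factor. If $\log p_n$ is regularly varying with positive index, both laws are equivalent to a tail bound whose sharp constant is computed.

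**1. Introduction.** The largest sample correlation was proposed by Jiang [4] as a statistic for testing whether the components of a high-dimensional population are uncorrelated. Let $\{X,X_{k,i};k\ge1,i\ge1\}$ be independent and identically distributed (i.i.d.) nondegenerate random variables, write $X_i=X_{1,i}$, and let $p_n\ge2$ be integers. Denote by $\hat\rho_{i,j}^{(n)}$ the Pearson correlation coefficient of $(X_{k,i})_{k\le n}$ and $(X_{k,j})_{k\le n}$, taken to be $0$ if either vector is constant. Jiang's statistic is
$$L_n=\max_{1\le i<j\le p_n}|\hat\rho_{i,j}^{(n)}|.$$
When $n/p_n\to\gamma\in(0,\infty)$ and $X$ has all moments of order below 30, he proved the law of the logarithm (LL)
$$\lim_{n\to\infty}\Big(\frac n{\log p_n}\Big)^{1/2}L_n=2\qquad\text{almost surely (a.s.).}\tag{1.1}$$
We call (1.1) the *strong LL*, and its version in probability the *weak LL*. Li and Rosalsky [9] weakened Jiang's hypotheses as follows.

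THEOREM 1.1 ([9]). *If $n/p_n$ is bounded away from $0$ and $\infty$, then the strong LL holds whenever*
$$\sum_{n=2}^\infty P\Big(\max_{1\le i<j\le n}|X_iX_j|\ge\sqrt{n\log n}\Big)<\infty.\tag{1.2}$$

Zhou [16] and Liu, Lin and Shao [10] gave sufficient conditions for the limit distribution of $L_n$, the latter for $p_n$ of order $n^\beta$. Converse results were obtained by Li, Liu and Rosalsky [7] assuming $E|X|^{2+\delta}<\infty$, and then by Li, Qi and Rosalsky [8] assuming a second moment.

THEOREM 1.2 ([8]). *Let $n/p_n$ be bounded away from $0$ and $\infty$, and let $EX^2<\infty$. Then the strong LL is equivalent to (1.2). The weak LL is equivalent to each of*
$$P(nL_n^2-4\log p_n+\log\log p_n\le t)\to\exp\{-e^{-t/2}/\sqrt{8\pi}\},\qquad t\in\mathbb R,\tag{1.3}$$
*and, with $F(x)=P(|X|\le x)$,*
$$n^2\int_{(n\log n)^{1/4}}^\infty\big(F^{n-1}(x)-F^{n-1}(\sqrt{n\log n}/x)\big)\,dF(x)\to0.\tag{1.4}$$

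For much larger dimensions, Shao and Zhou [14] improved a result of Cai and Jiang [1].

THEOREM 1.3 ([14]). *Let $EX^2<\infty$ and $0<\alpha\le2$. The weak LL holds for all sequences $p_n\to\infty$ with $\log p_n=o(n^{\alpha/(4-\alpha)})$ if and only if $Ee^{t|X|^\alpha}<\infty$ for some $t>0$.*

Both converses assume a finite variance, although $L_n$ is self-normalized and makes sense for every $X$. Moreover, Theorem 1.3 concerns a whole class of sequences. It does not characterize the LL for a given sequence, and it excludes the critical growth rate.

This paper characterizes the strong and weak LLs for a given sequence $\{p_n\}$ and an arbitrary $X$ (Theorems 2.1 and 2.2). A finite variance turns out to be a consequence of either law (Theorem 2.3), so that hypothesis can be deleted from Theorem 1.2. At the critical rate in Theorem 1.3 we find the exact constant at which the LL breaks down.

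The criterion says that no single row, assisted by a Gaussian fluctuation of the other rows, produces an excessive correlation. For a single sum, this interplay goes back to Nagaev [11]. Besides classical inequalities, the proofs use Shao's [13] self-normalized moderate deviation theorem and the permanent inequality of Carlen, Lieb and Loss [3].

Section 2 states the main results. Section 3 contains three general estimates, and Section 4 applies them to prove the results of Section 2.

**2. The main results.** Put
$$\ell_n=\log p_n,\qquad a_n=\sqrt{n\ell_n},\qquad t_n=\sqrt{\ell_n/n},$$
so that the LL reads $L_n/t_n\to2$. The range of dimensions is given by
$$p_n\text{ is nondecreasing},\qquad \ell_n/\log\log n\to\infty,\qquad \ell_n/n\to0.\tag{2.1}$$
Two regularity conditions will be used:
$$\lim_{m\to\infty}\ \sup_{n\ge m}t_n/t_m=1,\tag{2.2}$$
$$\text{if }p_n=o(\sqrt n),\text{ then }p_{2n}=O(p_n)\text{ and }\ell_{n^2}=O(\ell_n).\tag{2.3}$$
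Apart from finitely many terms, the integer parts of $e^{(\log\log n)^2}$, $n^\beta$ $(\beta>0)$, $e^{n^\kappa}$ $(0<\kappa<1)$ and $e^{n/\log n}$ satisfy all three conditions.

When $EX^2<\infty$, let $\xi_i=(X_i-EX)/\sqrt{\operatorname{Var}X}$. For $\varepsilon>0$ define
$$Q_n(x,y)=\sqrt{(1+x^2/n)(1+y^2/n)},\qquad \omega_{n,\varepsilon}(x,y)=(2+\varepsilon)Q_n(x,y)-|xy|/a_n,$$
$$\varphi_{n,\varepsilon}(x,y)=p_n^{-(\omega_{n,\varepsilon}(x,y)^+)^2/2}\,I(|xy|>\varepsilon a_n),$$
$$\Phi_n(\varepsilon)=E\min\Big\{1,\sum_{1\le i<j\le p_n}\varphi_{n,\varepsilon}(\xi_i,\xi_j)\Big\}.$$
The power of $p_n$ is the Gaussian estimate of the chance that two columns with entries $x,y$ in a common row have absolute correlation above $(2+\varepsilon)t_n$. Like the terms of (1.2), $\Phi_n(\varepsilon)$ involves only one row of the array.

The first two theorems characterize the strong and the weak LL.

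THEOREM 2.1. *Assume (2.1)–(2.3). The strong LL holds if and only if*
$$EX^2<\infty\quad\text{and}\quad\sum_n\Phi_n(\varepsilon)<\infty\ \text{ for all }\varepsilon>0.\tag{2.4}$$

THEOREM 2.2. *Assume (2.1)–(2.3). The weak LL holds if and only if*
$$EX^2<\infty\quad\text{and}\quad n\Phi_n(\varepsilon)\to0\ \text{ for all }\varepsilon>0.\tag{2.5}$$

The third theorem obtains a finite variance from much less than the LL.

THEOREM 2.3. *Assume (2.1)–(2.3), and suppose that $P(L_n>C_0t_n)\to0$ for some $C_0<\infty$. If $p_n=o(\sqrt n)$, suppose also that $\liminf_nP(L_n>c_0t_n)>0$ for some $c_0>0$. Then $EX^2<\infty$.*

REMARK 2.1. Neither end of the range (2.1) can be extended in Theorem 2.1, even for normal $X$. If $\ell_n/n\to\gamma\in(0,\infty)$, then $L_n\to(1-e^{-4\gamma})^{1/2}$ in probability for normal data [2]. For the lower end, see Remark 4.1. Condition (2.3) enters only through Theorem 2.3, so it may be omitted when $EX^2<\infty$ is known. We have not determined whether it can always be omitted.

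The criterion becomes explicit for the usual growth rates.

COROLLARY 2.1. *Let $\beta>0$ and let $p_n/n^\beta$ be bounded away from $0$ and $\infty$. The strong LL holds if and only if*
$$E\bigg(\frac{|X_1X_2|^{4\beta+2}}{(\log(e+|X_1X_2|))^{2\beta+1}}\bigg)<\infty.\tag{2.6}$$

COROLLARY 2.2. *Theorem 1.2 holds without the hypothesis $EX^2<\infty$.*

REMARK 2.2. Condition (2.6) appears in Corollary 3.2 of [9] as a sufficient condition for an upper bound on the unnormalized sums. For $\beta=1$, its equivalence with (1.2) was asserted by Nkurunziza and Wang [12]. The proof of their key lemma, however, treats the products $X_iX_j$ as independent, and we do not use it.

COROLLARY 2.3. *Assume (2.1) and (2.2), and let $\log p_n$ be regularly varying with index $\kappa\in(0,1]$. Each of the two LLs holds if and only if $EX^2<\infty$ and*
$$\limsup_{n\to\infty}\frac{\log P(\xi_1^4>n\log p_n)}{\log p_n}\le-c_\kappa,\qquad c_\kappa=\frac{1+\kappa}2\,(2-2\kappa)^{(1-\kappa)/(1+\kappa)},\tag{2.7}$$
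*where $c_1=1$.*

REMARK 2.3. Let $X$ be exponential and $\log p_n\sim\gamma n^{1/3}$. Since $c_{1/3}=4/(3\sqrt3)$, the LL holds exactly when
$$\gamma\le9/4^{4/3}=1.417\ldots.$$
On the other hand, $\sum_nP(\max_{i<j\le p_n}|\xi_i\xi_j|\ge2a_n)$ converges for all $\gamma<2^{2/3}=1.587\ldots$. Thus the LL can fail although no single product reaches the level $2a_n$.

**3. Three general results.** From now on $c,C$ are positive constants that may change from line to line and may depend on fixed parameters. The subscript of $p_n,\ell_n,a_n,t_n$ is dropped when it is clear. If $T\ge0$ and $0<ET^2<\infty$, the Cauchy–Schwarz inequality and $T^2=(1\wedge T)\cdot T(1\vee T)$ give
$$E(1\wedge T)\ge\frac{(ET)^2}{ET+ET^2}.\tag{3.1}$$

The first result is of a type well known for nonnegative $U$-statistics [5, 6, 15]. A proof is included for completeness.

THEOREM 3.1. *Let $p\ge2$, let $\varphi:\mathbb R^2\to[0,1]$ be symmetric and measurable, and let $\mathcal B=\{x:pE\varphi(x,X)>1\}$. With an absolute constant $C$,*
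$$\min\big\{1,\ pP(X\in\mathcal B)+p^2E[\varphi(X_1,X_2);X_1,X_2\notin\mathcal B]\big\}\le C\,E\min\Big\{1,\sum_{i<j\le p}\varphi(X_i,X_j)\Big\}.$$

PROOF. With probability at least $c\min\{1,pP(X\in\mathcal B)\}$, some $X_i$ with $i\le p/2$ lies in $\mathcal B$. Given the first such $X_i$, the sum $T=\sum_{j>p/2}\varphi(X_i,X_j)$ has independent terms in $[0,1]$ and mean at least $1/2$. By (3.1), the conditional mean of $1\wedge T$ is at least $1/5$.

Next let $T=\sum_{i<j}\varphi(X_i,X_j)I(X_i,X_j\notin\mathcal B)$. By the definition of $\mathcal B$, pairs with exactly one common index contribute at most $2ET$ to $ET^2$. Hence $ET^2\le(ET)^2+3ET$, and (3.1) gives $E(1\wedge T)\ge ET/(4+ET)$. The two bounds prove the theorem. □

For a set $R$ of rows, write $S_{ij}(R)=\sum_{k\in R}X_{k,i}X_{k,j}$ and $D_i^2(R)=S_{ii}(R)$. The second result is a lower bound for an arbitrary family of pairs of columns. It requires only two moments.

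THEOREM 3.2. *Let $EX=0$, $EX^2=1$, $p_n\to\infty$ and $\ell_n=o(n)$. Fix $0<\delta<1/2$ and $0\le w\le3$. The following holds for all large $n$. If $(1-\delta)n\le|R|\le n$, if $\mathcal E$ is a nonempty set of pairs $i<j\le p_n$, and if $s_{ij}=\pm1$, then with probability at least $(\delta^2/100)\min\{1,|\mathcal E|p_n^{-w^2/2}\}$ some pair in $\mathcal E$ satisfies*
$$s_{ij}S_{ij}(R)\ge(w-8\delta)a_n,\qquad D_i^2(R)\vee D_j^2(R)\le(1+\delta)n.$$

PROOF. Let $\mathcal F$ be generated by all the variables $X_{k,i}I(|X_{k,i}|\le b)$ and $I(|X_{k,i}|>b)$. Put $\hat X_{k,i}=E(X_{k,i}|\mathcal F)$ and $\hat V_{k,i}=E(X_{k,i}^2|\mathcal F)$. These are bounded i.i.d. arrays with means $0$ and $1$. Fix $b$ so that $\sigma^2=E\hat X_{1,1}^2\ge1-\delta$, and set
$$\hat S_{ij}=s_{ij}\sum_{k\in R}\hat X_{k,i}\hat X_{k,j},\qquad T=\max_{\mathcal E}\hat S_{ij},\qquad v=\sigma^2\sqrt{|R|\ell}\in[(1-2\delta)a,a].$$

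For fixed $u\ge0$, Cramér's moderate deviation theorem gives $P(\hat S_{ij}\ge uv)=p^{-u^2/2+o(1)}$. For two distinct pairs, the sum of the corresponding $\hat S$'s has variance $2\sigma^4|R|$. Both are therefore at least $uv$ with probability at most $p^{-u^2+o(1)}$, as in [4, 14]. The second moment method yields, uniformly in $\mathcal E$,
$$P(T\ge uv)\ge p^{-o(1)}\min\{1,|\mathcal E|p^{-u^2/2}\}.\tag{3.2}$$
The bounded differences inequality, applied to the rows, gives $P(|T-ET|\ge\delta a/2)\le2p^{-\gamma}$ for some $\gamma>0$.

Let $\mu=|\mathcal E|p^{-w^2/2}$. If $\mu\ge p^{-\gamma/2}$, the last two bounds force $ET\ge wv-\delta a/2$, and so $P(T\ge wv-\delta a)\ge1/2$. If $\mu<p^{-\gamma/2}$, then $w>0$, and (3.2) with $u=(w-\delta)^+<w$ gives $P(T\ge wv-\delta a)\ge\mu$. In both cases
$$P(T\ge(w-7\delta)a)\ge(1\wedge\mu)/2.$$
By Hoeffding's inequality, $\sum_{k\in R}\hat V_{k,i}\le(1+\delta/2)n$ for all $i\le p$, except with probability $pe^{-cn}=o(1\wedge\mu)$.

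Suppose that both events occur, condition on $\mathcal F$, and take the first pair attaining $T$. Its columns are conditionally independent. By Markov's inequality, both squared norms are at most $(1+\delta)n$ with conditional probability at least $(\delta/4)^2$. Also, $s_{ij}S_{ij}(R)$ has conditional mean $T$ and conditional variance $O(n)=o(a^2)$. Chebyshev's inequality completes the proof. □

When $R=\{1,\dots,n\}$ we omit it from the notation. With the convention $0/0=0$, put
$$U_{k,i}=\frac{X_{k,i}}{D_i},\qquad \Delta_i=\frac1{\sqrt n}\sum_{k\le n}U_{k,i},\qquad Y_{k,i}=\frac{U_{k,i}-\Delta_i/\sqrt n}{\sqrt{1-\Delta_i^2}}.\tag{3.3}$$
Then $\hat\rho_{i,j}^{(n)}=\sum_kY_{k,i}Y_{k,j}$. Let $\tilde L_n=\max_{i<j\le p_n}|S_{ij}|/(D_iD_j)$.

COROLLARY 3.1. *Let $EX=0$, $EX^2=1$ and $\ell_n=o(n)$. Then $L_n-\tilde L_n=o(t_n)$ a.s. Under (2.1), also $\liminf_nL_n/t_n\ge2$ a.s.*

PROOF. The first part follows [14]. Shao [13] proved that
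$$\log P\Big(\pm\sum_{k\le n}X_{k,1}\ge x_nD_1\Big)\sim-x_n^2/2$$
whenever $x_n\to\infty$ and $x_n=o(\sqrt n)$. Taking $x_n^2=6(\ell_n+\log n)$ and using the Borel–Cantelli lemma, we get $\max_i\Delta_i^2=o(t_n)$ a.s. By (3.3), $|L_n-\tilde L_n|\le2\max_i\Delta_i^2$.

For $0<w<2$, form $p^c$ disjoint groups of $\lceil2p^{w^2/4}\rceil$ columns. Apply Theorem 3.2 to the set of all pairs in each group. By independence,
$$P\big(\tilde L_n<(w-8\delta)t_n/(1+\delta)\big)\le(1-\delta^2/100)^{p_n^c},$$
which is summable by (2.1). Let $w\uparrow2$ and $\delta\downarrow0$. □

The third result is a permutation version of Lévy's inequality. It takes the place of the symmetrization in [8], which used a finite variance.

THEOREM 3.3. *For any distribution of $X$, any $n\ge2$ and any $s\ge n^{-1/2}$,*
$$P\Big(\max_{k\le n}\max_{i<j\le p_n}|Y_{k,i}Y_{k,j}|>8s\Big)\le8P(L_n>s).$$

PROOF. Independently of the array, choose a uniform random set of columns and a uniform random matching of the rows into $[n/2]$ pairs. Toss a fair coin for each matched pair and, on heads, interchange its two entries in every chosen column. The resulting matrix has the original distribution.

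Fix an original matrix with $|Y_{k,i}Y_{k,j}|>8s$. Both factors exceed $8s$ in modulus. In any column, fewer than $n/16$ of the $Y$'s exceed $4s$ in modulus. Hence, with probability at least $\frac12\cdot\frac23\cdot\frac34=\frac14$, exactly one of $i,j$ is chosen and $k$ is matched to a row $l$ with $|Y_{l,i}|,|Y_{l,j}|\le4s$. Reversing the coin of this pair then changes the correlation of columns $i,j$ by
$$|Y_{k,i}-Y_{l,i}|\,|Y_{k,j}-Y_{l,j}|>2s.$$
For at least one outcome of that coin, the new correlation exceeds $s$ in modulus. □

**4. Proofs of the main results.** Conditions (2.1) and (2.2) imply that, uniformly in $n\ge m$ as $m\to\infty$,
$$1\le\frac{\ell_n}{\ell_m}\le(1+o(1))\frac nm,\qquad\sqrt{\frac nm}\le\frac{a_n}{a_m}\le(1+o(1))\frac nm,$$
and that $\sum_rp_{[q^r]}^{-c}<\infty$ for all $q>1$ and $c>0$. These facts will be used without comment. Put
$$g(y)=2-\tfrac12((2-y)^+)^2,\qquad y\ge0.$$
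This function is concave with $g(0)=0$, and is therefore subadditive.

LEMMA 4.1. *Assume $EX=0$, $EX^2=1$, (2.1), (2.2), and either (2.4) or (2.5).*

(i) *For $0<y\le2$, $P(X^2>ya_n)\le n^{-1/2}p_n^{-g(y)/2+o(1)}$.*

(ii) *For $\eta>0$, $nP(X^2>\eta n)\le p_n^{-1+o(1)}$.*

(iii) *Let $0<\varepsilon<1/20$ and $W=X_1X_2$. Let $S^*$ be the largest absolute partial sum of at most $n$ independent copies of $WI(|W|\le\varepsilon a_n)$. For all large $n$ and all $0\le w\le2+\varepsilon$,*
$$nP(|W|>\varepsilon a_n)\le p_n^{-\varepsilon},\qquad P(S^*>(w+\varepsilon)a_n)\le p_n^{-w^2/2}.$$

PROOF. (i) Fix $0<\varepsilon<y/2$ and $q>1$. Under either hypothesis there are $m=m(n)\in[n/q,n]$ with $m\Phi_m(\varepsilon)\to0$.

Let $A=\{x:x^2>ya_m\}$ and $x,x'\in A$. If both squares are at most $16a_m/y$, then $Q_m(x,x')=1+o(1)$ and $\omega_{m,\varepsilon}(x,x')\le2-y+2\varepsilon$. Otherwise the monotonicity of $|x|/\sqrt{1+x^2/m}$ gives $|xx'|/Q_m(x,x')\ge(4-o(1))a_m$, so that $\omega_{m,\varepsilon}(x,x')<0$. Thus
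$$\varphi_{m,\varepsilon}\ge\theta I_{A\times A},\qquad\theta=p_m^{-(2-y+2\varepsilon)^2/2}.$$
Apply Theorem 3.1 to this smaller kernel. The case $p_m\theta P(X\in A)>1$ is impossible, since $\Phi_m(\varepsilon)\to0$. Hence $\mathcal B$ is empty and $p_m^2\theta P(X\in A)^2\le1/m$. Let $\varepsilon\downarrow0$ and $q\downarrow1$.

(ii) Let $m$ be the largest integer with $2a_m\le\eta n$. For large $n$ we have $m\ge n$ and $n\le C\sqrt{m\ell_m}$. Apply (i) at $m$ with $y=2$.

(iii) Put $\delta=2\varepsilon$. We claim that
$$E\big[X^2\exp\{(1-\delta)t_n(X^2\wedge\delta a_n)\}\big]\to1.\tag{4.1}$$
Let $q=1+\delta/2$ and $m_r=[q^r]$. On the event $\delta a_{m_r}<X^2\le\delta a_{m_{r+1}}$ we have, uniformly in $n$ as $r\to\infty$,
$$t_n(X^2\wedge\delta a_n)\le(q+o(1))\delta\ell_{m_r}.$$
By (i), the supremum over $n$ of the integrand in (4.1) has integral over this event at most
$$p_{m_r}^{\,\delta(1-\delta)q-\delta(1-\delta/4)+o(1)}\le p_{m_r}^{-\delta^2/4+o(1)}.$$
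This is summable in $r$, so dominated convergence proves (4.1).

Since $2|W|\le X_1^2+X_2^2$, it follows that
$$E\big[W^2\exp\{(2-4\varepsilon)t(|W|\wedge\varepsilon a)\}\big]\le1+o(1).$$
Markov's inequality gives the first assertion of (iii).

For $W'=WI(|W|\le\varepsilon a)$ we have $|EW'|\le1/(\varepsilon a)$. The inequality $e^x\le1+x+x^2e^{|x|}/2$ now gives $(Ee^{\pm\theta tW'})^n\le p^{\theta^2/2+o(1)}$, uniformly in $0\le\theta\le2-4\varepsilon$. By the maximal inequality for nonnegative supermartingales,
$$P(S^*>(w+\varepsilon)a)\le p^{-\theta(w+\varepsilon)+\theta^2/2+o(1)}.$$
For $\theta=\min\{w+\varepsilon,2-4\varepsilon\}$ the exponent is at most $-w^2/2-\varepsilon^2/2+o(1)$. □

PROOF OF THEOREMS 2.1 AND 2.2. By Theorem 2.3, which is proved independently below, we may assume that $EX=0$ and $EX^2=1$. By Corollary 3.1, $L_n$ may be replaced by $\tilde L_n$, and sufficiency requires only an upper bound.

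*Sufficiency.* Fix $0<\varepsilon<1/20$, $J=\lceil3/\varepsilon\rceil$ and $\eta=\varepsilon/J$. Consider the $N\times p_N$ array, where $N$ is large and $N\Phi_N(\eta)$ is small. Write $p=p_N$ and $a=a_N$. Let $\mathcal B$ be the set in Theorem 3.1 for $\varphi=\varphi_{N,\eta}$. That theorem gives
$$\zeta:=NpP(X\in\mathcal B)+Np^2E[\varphi(X_1,X_2);X_1,X_2\notin\mathcal B]\le CN\Phi_N(\eta).$$

Fix a pair $i<j$. Call row $k$ *big* if $|X_{k,i}X_{k,j}|>\varepsilon a$. Set $z_k=(2-\omega_{N,\eta}(X_{k,i},X_{k,j}))^+$ for big rows and $z_k=0$ otherwise. A big row satisfies
$$|X_{k,i}X_{k,j}|/a\le z_k+\eta+(2+\eta)(Q_N(X_{k,i},X_{k,j})-1).\tag{4.2}$$
If $z_k>0$, then $\varphi(X_{k,i},X_{k,j})=p^{g(z_k)-2}$. Consequently
$$E[p^{g(z_k)};\ z_k>0,\ X_{k,i},X_{k,j}\notin\mathcal B]\le\zeta/N.\tag{4.3}$$

Let $Z=\sum_{k\le N}z_k$, and let $S^*$ be the largest absolute partial sum of the products over the rows that are not big. We bound the probability that
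$$S^*/a+Z>2+2\varepsilon\tag{4.4}$$
while no entry lies in $\mathcal B$. Split according to the set $A=\{k:z_k>0\}$. By Lemma 4.1(iii), $A=\varnothing$ contributes at most $p^{-2-2\varepsilon}$.

For a fixed nonempty $A$, the variable $S^*$ is computed from the rows outside $A$. Given the rows in $A$, Lemma 4.1(iii) bounds the probability of (4.4) by $p^{g(Z)-2}$; this bound is trivial if $Z\ge2$. By subadditivity and (4.3), all nonempty sets together contribute at most
$$p^{-2}\sum_{A\ne\varnothing}(\zeta/N)^{|A|}\le p^{-2}(e^\zeta-1).$$

An entry in $\mathcal B$ occurs with probability at most $\zeta$. By Lemma 4.1, some pair has more than $J$ big rows with probability at most $p^{2-\varepsilon J}\le p^{-1}$. Some column has two entries with squares above $\eta N$ with probability at most $p^{-1+o(1)}$. Thus, outside an event of probability
$$CN\Phi_N(\eta)+p_N^{-\varepsilon},\tag{4.5}$$
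none of these things happens and no pair satisfies (4.4).

On the remaining event, (4.2) gives, for all $n\le N$ and $i<j\le p_N$,
$$\begin{aligned}\Big|\sum_{k\le n}X_{k,i}X_{k,j}\Big|&\le(2+3\varepsilon)a_N\prod_{k\le n,\ k\text{ big}}Q_N(X_{k,i},X_{k,j})\\&\le(2+3\varepsilon)e^\varepsilon a_N\sqrt{(1+B_i/n)(1+B_j/n)}.\end{aligned}$$
Here $B_i=\max_{k\le n}X_{k,i}^2$, and we used $(1+\eta)^J\le e^\varepsilon$.

For the denominators, note that $D_i^2\ge B_i-b+\sum_{k\le n}(X_{k,i}^2\wedge b)$ for every $b>0$. With $b$ large, Hoeffding's inequality shows that a.s., for all large $n$ and all $i\le p_n$, $D_i^2\ge(1-\varepsilon)(n+B_i)$. The two estimates give
$$\frac{\tilde L_n}{t_n}\le\frac{(2+3\varepsilon)e^\varepsilon}{1-\varepsilon}\cdot\frac{a_N}{a_n}.\tag{4.6}$$

Under (2.5), take $N=n$ and let $\varepsilon\downarrow0$. Under (2.4), fix $q>1$ and let $N_r$ minimize $\Phi_N(\eta)$ over $q^r\le N<q^{r+1}$. Then (4.5) is summable along $N_r$. Use (4.6) for $N_{r-1}<n\le N_r$, where $a_{N_r}/a_n\le q^2+o(1)$, and let $q\downarrow1$ and $\varepsilon\downarrow0$.

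*Necessity.* Fix $0<\varepsilon<1$, which suffices because $\Phi_n$ is nonincreasing in $\varepsilon$. Choose $\delta>0$ with
$$(2+\varepsilon-11\delta)/(1+11\delta)>2+\varepsilon/2.$$
For large $N$ put $N'=N+[\delta N]$ and divide the rows into
$$R_0=[1,[\delta N]],\qquad R_1=([\delta N],N],\qquad R_2=(N,N'].$$
Write $p=p_N$, $a=a_N$ and $\omega=\omega_{N,\varepsilon}$. Define $\Phi_N^\circ$ like $\Phi_N(\varepsilon)$, but with the kernel $\varphi^\circ=\varphi_{N,\varepsilon}I(\omega<3)$. Since $NP(|X_1X_2|>\varepsilon a)\le1/(\varepsilon^2\ell_N)\le1/2$,
$$N\Phi_N(\varepsilon)\le N\Phi_N^\circ+p^{-2}.\tag{4.7}$$

For $k\in R_2$, let $A_k$ be the event that some pair $i<j\le p$ satisfies $D_i^2(R_1)\vee D_j^2(R_1)\le(1+\delta)N$ and
$$\operatorname{sgn}(X_{k,i}X_{k,j})\,S_{ij}(R_1)\ge(\omega(X_{k,i},X_{k,j})-9\delta)a.$$
We first show that
$$P\Big(\bigcup_{k\in R_2}A_k\Big)\ge c\min\{1,N\Phi_N^\circ\}.\tag{4.8}$$

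Let $f_{kij}=\varphi^\circ(X_{k,i},X_{k,j})$ and $f_k=\sum_{i<j}f_{kij}$. Let $e_{kij}$ indicate that $|X_{l,i}X_{l,j}|\le\varepsilon a$ for all $l\in R_2\setminus\{k\}$. This indicator is independent of row $k$ and has mean at least $1/2$. Set
$$T=\sum_{k\in R_2}\sum_{i<j}f_{kij}e_{kij},\qquad T'=\sum_{k\in R_2}\sum_{i<j}\frac{f_{kij}e_{kij}}{1\vee f_k}\le\sum_{k\in R_2}(1\wedge f_k).$$
With $u=|R_2|\Phi_N^\circ$, we have $u/2\le ET'\le u$ and $ET'^2\le u+u^2$. Since $T\ge T'$, (3.1) gives $E(1\wedge T)\ge(1\wedge u)/12$.

Now condition on the rows in $R_2$. Each pair contributes at most one nonzero term to $T$. Sort the contributing pairs into classes $\mathcal E_w$ according to $\omega^+\in[w,w+\delta)$, where $w\in\delta\mathbb Z\cap[0,3]$. Some class has $|\mathcal E_w|p^{-w^2/2}\ge cT$. Applying Theorem 3.2 to this class and the rows $R_1$ proves (4.8).

Call a set $R$ of at most $\delta N$ rows *ordinary* for $(i,j)$ if $|S_{ij}(R)|\le\delta a$ and $D_i^2(R)\vee D_j^2(R)\le5\delta N$. For a fixed pair this has probability at least $1/2$, by the inequalities of Chebyshev and Markov. Let $C_N$ be the event that some $A_k$ occurs and $R_2\setminus\{k\}$ is ordinary for the first pair that realizes $A_k$.

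Given the rows in $R_1$, the $A_k$ are independent with a common probability $\pi$. If $\pi>0$, use Bonferroni's inequality on $m=\min\{|R_2|,\lceil1/(2\pi)\rceil\}$ values of $k$. The conditional probability of $C_N$ is then at least
$$m\pi/2-m(m-1)\pi^2/2\ge\tfrac18\min\{1,|R_2|\pi\}.$$
Together with (4.8), this gives
$$P(C_N)\ge c\min\{1,N\Phi_N^\circ\}.\tag{4.9}$$

On $C_N$ take the first such $k$ and its pair, with entries $x,y$ in row $k$. If $R_0$ is also ordinary for this pair, then over the first $N'$ rows
$$|S_{ij}|\ge(2+\varepsilon-11\delta)Q_N(x,y)a,\qquad D_iD_j\le(1+11\delta)NQ_N(x,y).$$
Hence $\tilde L_{N'}\ge(2+\varepsilon/2)t_{N'}$. The event $C_N$ and the selected pair do not depend on the rows in $R_0$. The weak LL therefore forces $P(C_N)\to0$, and (2.5) follows from (4.7) and (4.9).

Suppose that the strong LL holds. Let $N_r$ maximize $\Phi_N(\varepsilon)$ over $2^r\le N<2^{r+1}$. Restrict $r$ to a residue class modulo a large fixed integer, so that the intervals $([\delta N_r],N_r']$ are disjoint. The events $C_{N_r}$ are then independent. The event that $r$ is the last index in $[r_0,r_1]$ for which $C_{N_r}$ occurs does not depend on the first $[\delta N_r]$ rows. Decomposing according to this index and letting $r_1\to\infty$, we obtain
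$$P\Big(\bigcup_{r\ge r_0}C_{N_r}\Big)\le2P\big(\tilde L_n\ge(2+\varepsilon/2)t_n\text{ for some }n\ge N_{r_0}\big).$$
The right side tends to $0$ as $r_0\to\infty$. By the second Borel–Cantelli lemma, $\sum_rP(C_{N_r})<\infty$ in each residue class. Now (4.7) and (4.9) give $\sum_rN_r\Phi_{N_r}(\varepsilon)<\infty$, which proves (2.4). □

REMARK 4.1. Suppose only that $EX^2<\infty$, $p_n\uparrow\infty$ and $\ell_n=o(n)$. In the last paragraph, replace $C_N$ by the event of Theorem 3.2 for all pairs, the rows $R_1$ and $w=2+\varepsilon$, and replace $N'$ by $N$. This event has probability at least $cp_N^{-3\varepsilon}$. The strong LL thus implies $\sum_rp_{2^r}^{-3\varepsilon}<\infty$ for every $\varepsilon>0$. By monotonicity, it implies $\ell_n/\log\log n\to\infty$.

PROOF OF THEOREM 2.3. Suppose that $EX^2=\infty$. For $x>0$ define
$$G(x)=P(|X|>x),\quad H(x)=E(X^2\wedge x^2),\quad K(x)=\frac{H(x)}{x^2},\quad h(x)=\frac{G(x)}{K(x)}\in(0,1].$$
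The function $H$ increases to $\infty$, and $K$ is continuous and nonincreasing from $P(X\ne0)$ to $0$. Also $h_*(x)=\inf_{0<u\le x}h(u)$ is positive. We have $(\log H)'(x)=2h(x)/x$ a.e. and
$$H(y)\le H(x)+y^2G(x)\quad(x,y>0),\qquad h(y)\le(y/x)^2h(x)\quad(y\ge x).\tag{4.10}$$
Let $T_m=(X_1^2+\dots+X_m^2)^{1/2}$. Markov's inequality, applied to $\sum_{i\le m}(X_i^2\wedge x^2)$ and to $e^{-T_m^2/x^2}$, gives
$$P(T_m>x)\le mK(x),\qquad P(T_m\le x)\le e^{1-mK(x)/2}.\tag{4.11}$$

We may assume that $C_0\ge1$; put $C_1=32C_0$. For large $n$ choose $d_n$ with $K(d_n)=1/(2n)$, and set
$$H_n=H(d_n)=\frac{d_n^2}{2n},\qquad s_n=2C_1t_nd_n^2=4C_1a_nH_n,\qquad w_n=\sqrt{s_n},\qquad V_n=H(w_n).$$
All these sequences increase to $\infty$, and $w_n=o(d_n)$.

*Step 1: A bound for one row.* Let $M_n=\max_{k\le n}\max_{i<j\le p_n}|U_{k,i}U_{k,j}|$. Since $|Y_{k,i}|\ge|U_{k,i}|-n^{-1/2}$ and $|U_{k,i}|\le1$, Theorem 3.3 yields
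$$P(M_n>C_1t_n)\to0.\tag{4.12}$$
With $Z_i=|X_i|\wedge d_n$, we claim that
$$nP\Big(\max_{i<j\le p_n}Z_iZ_j>s_n\Big)\to0.\tag{4.13}$$
Indeed, condition on the index and the entries of the first row in which such a pair occurs. The absence of such pairs from earlier rows is a decreasing event in the absolute values of the entries. By Harris's inequality and (4.11), with conditional probability at least $1/4$ the other $n-1$ entries have norm at most $d_n$ in each of the two columns. In that case $M_n>s_n/(2d_n^2)=C_1t_n$. Since the rows are independent, (4.13) follows from (4.12).

Considering two entries larger than $w_n$ in (4.13), we obtain
$$p_n\sqrt n\,G(w_n)\to0.\tag{4.14}$$

*Step 2: Growth of the truncated variance.* For large $m\le n\le2m$, (4.10) and (4.14) give $V_n-V_m\le s_nG(w_m)\le H_np_m^{-2/3}$. Since $\sum_{l\ge0}p_{2^lm}^{-1/6}\to0$, summing over dyadic steps gives
$$V_n-V_m\le H_np_m^{-1/2}\qquad\text{for all large }m\text{ and all }n\ge m.\tag{4.15}$$
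Also $H_n\le V_m+2nG(w_m)H_n$ by (4.10), so
$$H_n\le2V_m\qquad\text{whenever }nG(w_m)\le1/4.\tag{4.16}$$
In particular, $H_n\le2V_{n^2}$ for large $n$.

Let $m_j=2^{2^j}$, $v_j=V_{m_j}$ and $e_j=p_{m_j}^{-1/2}$. Then $\sum e_j<\infty$ and, for large $j$,
$$v_{j+1}-v_j\le2e_jv_{j+2}.$$
If $v_{j+1}<2v_j$ for all large $j$, then $v_{j+1}\le(1+8e_j)v_j$, which contradicts $v_j\to\infty$. So $v_{j+1}\ge2v_j$ for arbitrarily large $j$. For such $j$ we get $v_{j+1}\le4e_jv_{j+2}$, and hence $v_{j+2}\ge2v_{j+1}$. By induction, $v_{j+1}\le4e_jv_{j+2}$ for all large $j$. By (4.15),
$$V_n\le v_{j+1}+e_{j+1}H_n\le5e_jH_n\qquad(m_{j+2}\le n<m_{j+3}).$$
Thus $V_n=o(H_n)$.

If $\limsup p_n/\sqrt n>0$, then (4.14) and (4.16) give $H_n\le2V_n$ infinitely often, a contradiction. It remains to treat $p_n=o(\sqrt n)$. In this case (2.3) applies and, as $m_{j+3}=m_j^8$,
$$V_n\le p_n^{-c}H_n\qquad\text{for large }n.\tag{4.17}$$

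*Step 3: A large correlation requires a large product.* Let $m=[n/(12\ell_n)]$. By (4.11), $D_i>d_m$ except with probability $O(p^{-3})$. In that case
$$\sum_{k\le n}(U_{k,i}^2\wedge4t)\le\sum_{k\le n}\big((X_{k,i}^2/d_m^2)\wedge4t\big).$$
The right side has independent terms in $[0,4t]$. Its mean is at most $nV_m/d_m^2\le C\ell_np_m^{-c}$, by (4.17). By Chernoff's bound, it exceeds twice its mean plus $12t\ell$ with probability at most $p^{-3}$. Here $p_m\ge p^c$ by (2.3), and $t\le\sqrt\ell/p$. So, with probability tending to one, $\sum_k(U_{k,i}^2\wedge4t)\le p^{-c}$ for every $i\le p$.

On this event $|\Delta_i|\le p^{-c/2}+(4nt)^{-1/2}$, and $nt\ge p$. By (3.3) there is a $\gamma>0$ such that, with probability tending to one,
$$\Delta_i^2\le p^{-\gamma},\qquad\sum_kY_{k,i}^2I(Y_{k,i}^2\le t)\le p^{-\gamma}\qquad\text{for all }i\le p.\tag{4.18}$$

Condition on the unordered entries of each column and assume (4.18). A given correlation is distributed as $\sum_ky_ky'_{\pi(k)}$, where $\pi$ is a uniform permutation and $y,y'$ are unit vectors with sum zero. For $0<\varepsilon<1/2$, put $\alpha_{kl}=y_ky'_lI(|y_ky'_l|\le2\varepsilon t)$. Then
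$$\Big|\sum_{k,l}\alpha_{kl}\Big|\le\frac1{2\varepsilon t},\qquad\sum_{k,l}\alpha_{kl}^2\le2p^{-\gamma}.$$

Theorem 1.1 of Carlen, Lieb and Loss [3] states that $E\prod_kf_k(\pi(k))\le\prod_k(n^{-1}\sum_lf_k(l)^2)^{1/2}$ for nonnegative functions $f_k$. With $\tau=3a/c_0$, it gives
$$\begin{aligned}\log E\exp\Big\{\pm\tau\sum_k\alpha_{k\pi(k)}\Big\}&\le\frac1{2n}\sum_{k,l}(e^{\pm2\tau\alpha_{kl}}-1)\\&\le\frac3{2c_0\varepsilon}+\frac{18\ell}{c_0^2}\,p^{12\varepsilon/c_0-\gamma}.\end{aligned}$$
Fix $\varepsilon<c_0\gamma/12$. The right side is then bounded, so $|\sum_k\alpha_{k\pi(k)}|>c_0t$ has probability $O(p^{-3})$.

Summing over pairs shows that, apart from an event of vanishing probability, $L_n>c_0t$ entails $|Y_{k,i}Y_{k,j}|>2\varepsilon t$ for some $k$ and $i\ne j$. By (3.3), (4.18) and the hypothesis of the theorem,
$$\liminf_nP(M_n>\varepsilon t_n)>0.\tag{4.19}$$

*Step 4: One factor is comparable to the norm of its column.* Fix $0<\eta<\varepsilon/(10C_1)$. Suppose that $|U_{k,i}U_{k,j}|>\varepsilon t_n$ with $|U_{k,i}|,|U_{k,j}|\le\eta$. Select $m=[\eta^2n]$ rows and $p_m$ columns uniformly at random. By (2.3), the selection includes $k,i,j$ with probability at least $c$.

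Given this, Markov's inequality shows that with probability at least $1/2$ the other selected $U$'s have sum of squares at most $4\eta^2$ in both columns. The normalized product in the submatrix is then at least
$$\frac{\varepsilon t_n}{5\eta^2}\ge\frac{\varepsilon t_m}{10\eta}>C_1t_m.$$
By (4.12) at $m$, such a triple $(k,i,j)$ exists with probability tending to zero.

In view of (4.19), with probability bounded below there are $k$ and $i\ne j$ with $|U_{k,i}|>\eta$ and $|U_{k,j}|>\varepsilon t_n$. Put $F_m(s)=P(|X_{m+1}|>sT_m)$, so that $P(|U_{1,1}|>s)\le F_{n-1}(s)$. Union bounds over $(k,i)$ and over $(k,i,j)$ give
$$nF_{n-1}(\eta)\,\min\{p_n,\ p_n^2F_{n-1}(\varepsilon t_n)\}\ge c\qquad\text{for all large }n.\tag{4.20}$$
Since $E(X_{m+1}^2/T_{m+1}^2)\le1/(m+1)$, we also have $mF_m(\eta)\le2/\eta^2$. The remaining steps contradict (4.20).

*Step 5: Two estimates.* Put $x_n=t_nd_n=(2\ell_nH_n)^{1/2}$ and
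$$\lambda_n=p_n^2K(x_n),\qquad\Gamma_n=H_n^{-1}E[Z_1^2h(s_n/Z_1);\ Z_1>w_n].$$
In (4.13), consider the event that exactly one $i\le p/2$ has $Z_i>w_n$, and that some $j>p/2$ has $|X_j|>s_n/Z_i$. Using (4.14), we find
$$np\,E[\min\{1,pG(s_n/Z_1)\};\ Z_1>w_n]\to0.$$
For $z=s_n/Z_1\ge x_n$ we have
$$G(z)\ge h(z)(x_n/z)^2K(x_n)=\frac{h(z)Z_1^2}{4C_1^2d_n^2}\,K(x_n),$$
and the fraction is at most $1$. Therefore
$$\min\{p_n,\lambda_n\}\,\Gamma_n\to0.\tag{4.21}$$
By (4.17), $\Gamma_n\ge h_*(w_n)/2$ for large $n$. As $\lambda_n\le p_n^2$, it follows that $\lambda_n=o(h_*(w_n)^{-2})$.

The second estimate is
$$p_n^2F_m(\varepsilon t_n)=o(h_*(w_n)^{-2})\qquad\text{uniformly in }n/3\le m\le n.\tag{4.22}$$
To prove it, let $k_l=\lceil n/2^l\rceil$, where $l$ runs from $0$ to the first integer with $2^l\ge72\ell_n$. All these $k_l$ tend to infinity with $n$. By (4.11), $P(T_m\le d_{k_l})\le e^{1-2^l/24}$, which is $O(p_n^{-3})$ for the last $l$. Moreover, $t_n\ge2^{-l/2}t_{k_l}$ and $p_n\le C^lp_{k_l}$, so
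$$p_n^2G(\varepsilon t_nd_{k_l})\le\varepsilon^{-2}(2C^2)^l\lambda_{k_l}.$$
Splitting the range of $T_m$ at the points $d_{k_l}$ gives $p_n^2F_m(\varepsilon t_n)\le C\max_l\lambda_{k_l}+o(1)$. This proves (4.22).

If $\inf h>0$, then (4.22) contradicts (4.20). We may therefore assume that $\inf h=0$.

*Step 6: Choice of the sample size.* Let $R\to\infty$; constants below do not depend on $R$. Let $b$ be the smallest $x>0$ with
$$H(Rx)\le(1+R^{-3})H(x).\tag{4.23}$$
Such points exist because $H(Rx)\le(1+R^2h(x))H(x)$. The ratio $H(2x)/H(x)$ is bounded away from $1$ on bounded intervals, so $b$ is well defined and $b\to\infty$. The same upper bound shows that $h(x)\ge R^{-5}$ for $x<b$.

By (4.23), $\int_{\sqrt Rb}^{Rb}2h(x)\,dx/x\le R^{-3}$. Hence there is a $z\in[\sqrt Rb,Rb]$ with
$$h(z)\le\alpha:=R^{-3}/\log R.$$
Define
$$m=\Big\lceil\frac{2z^2}{\eta^2H(b)}\Big\rceil,\qquad n=2m+1,\qquad n_l=2^ln\quad(0\le l\le l^*:=\lceil2\log_2R\rceil).$$
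Then $mK(b)\ge2R$, so $n\to\infty$ and $d_n>b$. Also $nG(z)\le C\alpha$, whence $n_lG(z)\le CR^2\alpha\to0$. From $H_{n_l}\le H(z)+2n_lG(z)H_{n_l}$ we conclude that
$$H(b)\le H_{n_l}\le2H(b),\qquad z\le d_n\le Cz.\tag{4.24}$$
For $w^*=w_{n_{l^*}}$, (4.17) now gives $H(w^*)=o(H(b))$. In particular $w^*<b$ and $h_*(w_n)\ge R^{-5}$.

Chernoff's bound for $\sum_{i\le m}(X_i^2\wedge b^2)$ gives $P(T_m\le z/\eta)\le e^{-mK(b)/8}\le e^{-R/4}$. Dividing $2m$ variables into two independent halves, we get
$$F_{n-1}(s)\le G(sz/\eta)+e^{-R/4}F_m(s),\qquad s>0.$$
For $s=\eta$ this yields $nF_{n-1}(\eta)\le C\alpha$. For $s=\varepsilon t_n$ it yields, by (4.22) and (4.24),
$$p_n^2F_{n-1}(\varepsilon t_n)\le C\lambda_n+R^{10}e^{-R/4}.$$
Thus (4.20) implies $\min\{p_n,\lambda_n\}\ge c/\alpha$. Since $\lambda_n=p_n^2H(x_n)/(2\ell_nH_n)$, (4.24) shows that $\lambda_{n_l}\ge\lambda_n/2$. By (4.21),
$$\sum_{l<l^*}\Gamma_{n_l}=o(\alpha\log R)=o(R^{-3}).\tag{4.25}$$

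Finally, the minimality of $b$ gives an incompatible lower bound. By (4.24), $\sqrt2\le s_{n_{l+1}}/s_{n_l}\le5$, and so $s_{n_{l^*}}\ge Rs_n$. If $w^*<x\le z$, then $s_n/x<w^*<b$, and (4.23) fails at $s_n/x$. Integrating $(\log H)'$ and using (4.10),
$$\log(1+R^{-3})\le\log\frac{H(s_{n_{l^*}}/x)}{H(s_n/x)}\le24\sum_{l<l^*}h(s_{n_l}/x).$$
Moreover,
$$E[X^2;\ w^*<|X|\le z]\ge(1-h(z))H(z)-H(w^*)\ge H(b)/2.$$
Multiply the first of these two displays by $x^2$ and integrate over $(w^*,z]$ against the law of $|X|$. By (4.24), we obtain $\sum_{l<l^*}\Gamma_{n_l}\ge cR^{-3}$. This contradicts (4.25). □

PROOF OF COROLLARIES 2.1 AND 2.2. Choose $p_n^-=[cn^\beta]$ and $p_n^+=[Cn^\beta]$ with $p_n^-\le p_n\le p_n^+$ for large $n$. These sequences satisfy (2.1)–(2.3), and the corresponding statistics satisfy $L_n^-\le L_n\le L_n^+$. Since the columns are exchangeable, $P(L_n^->s)\ge cP(L_n>s)$ for all $s$. Theorem 2.3, applied to $p_n^-$, shows that the weak LL for $p_n$ implies $EX^2<\infty$.

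Take $\beta=1$. Each of (1.1), (1.2) and (1.3) implies the weak LL, and (1.4) implies $E|X|^r<\infty$ for $r<6$ (see [8], Section 1). So every statement in Theorem 1.2 implies $EX^2<\infty$, and Corollary 2.2 follows.

For Corollary 2.1, the inequalities $L_n^-\le L_n\le L_n^+$ and Corollary 3.1 reduce both directions to sequences $p_n=[cn^\beta]$. Let $r=4\beta+2$ and $\psi(x)=x^r/(\log(e+x))^{r/2}$. Condition (2.6) implies $E\psi(|X|)<\infty$. It is therefore unaffected by nonconstant affine changes of $X$, and we may assume $EX=0$ and $EX^2=1$.

If (2.6) holds, then
$$\sum_n\Phi_n(\varepsilon)\le\sum_np_n^2P(|X_1X_2|>\varepsilon a_n)\le C+CE\psi(|X_1X_2|)<\infty,$$
and Theorem 2.1 gives the strong LL.

Conversely, assume (2.4). Lemma 4.1(i) with $y=2$ gives $P(|X|>x)\le x^{-r+o(1)}$. Put $\delta=1/(2r)$ and
$$\chi_n(x,y)=I\big(|xy|>4a_n,\ |x|\vee|y|\le a_n^{1/2+\delta}\big).$$
For large $n$ we have $\chi_n\le\varphi_{n,1}$ and
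$$\sup_xp_nE\chi_n(x,X)\le p_nP(|X|>a_n^{1/2-\delta})\le n^{-1/4+o(1)}.$$
Theorem 3.1 thus gives $\sum_nn^{2\beta}E\chi_n(X_1,X_2)<\infty$.

Let $q=1+\delta$ and, for $k\ge0$,
$$I_k=(e^{q^k},e^{q^{k+1}}],\qquad u_k=q^{-kr/4}E[|X|^r;\ |X|\in I_k].$$
If $x,y\in I_k$, then $x\vee y\le(xy)^{q/(1+q)}$, and $q/(1+q)<1/2+\delta$. For large $k$ it follows that $\chi_n(x,y)=1$ whenever $xy/8\le a_n<xy/4$. Hence $\sum_nn^{2\beta}\chi_n(x,y)\ge c\psi(xy)$ on $I_k\times I_k$, and so $\sum_ku_k^2<\infty$. By the Cauchy–Schwarz inequality,
$$E\psi(|X_1X_2|)\le C+C\sum_ku_kq^{-kr/4}+C\sum_{j\le k}u_ju_kq^{-(k-j)r/4}<\infty.\qquad\square$$

PROOF OF COROLLARY 2.3. Condition (2.3) is vacuous here, and by Theorem 2.3 we may assume $EX=0$ and $EX^2=1$. Put $\nu=2\kappa/(1+\kappa)$. There is a function $\Lambda$, regularly varying with index $\nu$, such that $\Lambda(a_n)\sim\ell_n$. Let
$$\theta=\liminf_{x\to\infty}\frac{-\log P(X^2>x)}{\Lambda(x)}.$$
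Since $a_{n+1}/a_n\to1$,
$$\liminf_{n\to\infty}\frac{-\log P(X^2>ya_n)}{\ell_n}=\theta y^\nu,\qquad y>0.\tag{4.26}$$
Thus (2.7) says that $\theta\ge c_\kappa$. By calculus,
$$c_\kappa=\sup_{0<y\le2}y^{1-\nu}(1-y/4)=\sup_{0<y\le2}\frac{g(y)}{2y^\nu},$$
the supremum being attained at $y=2-2\kappa$ when $\kappa<1$. Necessity now follows from Theorem 2.2, Lemma 4.1(i) and (4.26).

Conversely, let $\theta\ge c_\kappa$. If $|X_1X_2|>ya_n$, then $(X_1^2/a_n)^\nu+(X_2^2/a_n)^\nu>2y^\nu$. By (4.26), each of these independent summands exceeds a fixed $u>0$ with probability at most $p_n^{-c_\kappa u+o(1)}$. Using a fine finite grid of values of $u$, we obtain
$$P(|X_1X_2|>ya_n)\le p_n^{-2c_\kappa y^\nu+o(1)}.$$
For $0<\varepsilon<1$, let $y$ run over the numbers $j\varepsilon/2$ with $2\le j\le\lceil6/\varepsilon\rceil$. Since $Q_n\ge1$,
$$\Phi_n(\varepsilon)\le\sum_yp_n^{\,2-2c_\kappa y^\nu-((2+\varepsilon/2-y)^+)^2/2+o(1)}.$$
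Every exponent has a negative limit, because $2c_\kappa y^\nu\ge g(y)$ for $y\le2$ and $2c_\kappa y^\nu>2$ for $y>2$. Hence $\Phi_n(\varepsilon)\le p_n^{-c}$ for large $n$. As $p_n$ grows faster than every power of $n$, both (2.4) and (2.5) hold. □
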